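\documentclass[a4paper, leqno, 12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\cT}{{\mathcal T}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\edim}{edim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Quadratic Differentials and Obstructions to Equivariant
Deformations of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a finite $p$-group $G$ act on a smooth projective curve $X$ in
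characteristic $p$. The dimensions of the equivariant cohomology
groups $H^i(G,\cT_X)$ are the ranks in a minimal free resolution of
the $G$-module of holomorphic quadratic differentials. For $i=1$ and
$i=2$ these groups are the tangent space and the obstruction space of
the equivariant deformation functor. For every $G$ and every $i$ we
give sharp lower and upper bounds in terms of the orders of the
ramification groups. The lower bound is the value known for cyclic
groups, and the upper bound is attained by elementary abelian groups.
For weakly ramified actions we compute all the dimensions. We also
give a sharp lower bound for the amount by which the dimension of the
tangent space exceeds the number of moduli. For $p>3$ it implies that
the deformation ring is reduced only if the action is free.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, let
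$X$ be a smooth projective curve over $k$ of genus at least $2$, and
let $G$ be a $p$-group of automorphisms of $X$. The infinitesimal
deformations of $(G,X)$ over local Artinian $k$-algebras form a
functor $D$, which is pro-represented by a complete local ring $\cR$.
By work of Bertin and M\'ezard \cite{BM}, it is governed by the
equivariant cohomology of the tangent sheaf $\cT_X$: its tangent space
is $H^1(G,\cT_X)$ and its obstructions lie in $H^2(G,\cT_X)$. As
$\cT_X$ has no global sections, Serre duality gives
\[
H^i(G,\cT_X)^*\;\cong\;H_{i-1}\bigl(G,H^0(X,\Omega_X^{\otimes2})\bigr)
\qquad(i\ge1).
\]
So the dimensions of these groups count the generators, the relations
and the higher syzygies of the $k[G]$-module
$H^0(X,\Omega_X^{\otimes2})$.

K\"ock and Kontogeorgis \cite[Corollary~2.3 and Theorem~3.1]{KK}
compute the number of generators when $G$ is cyclic and when the
action is weakly ramified. These two cases can also be reached through
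\cite{BM} and through the work of Cornelissen and Kato \cite{CK}. The
dimension of the tangent space is moreover known for certain
elementary abelian covers, by Karanikolopoulos \cite{Ka}, and for
groups with cyclic Sylow $p$-subgroups, by Bleher and Wood
\cite[Proposition~3.1]{BW}. For other groups, Kontogeorgis \cite{Ko}
bounds it by means of the Lyndon--Hochschild--Serre spectral sequence.
In higher degrees the cyclic case follows from periodicity, see
\cite[Proposition~4.1.1]{BM}.

This paper treats all degrees at once, with no hypothesis on the
$p$-group or on the ramification. Let $Y=X/G$, and let $P_1,\ldots,P_r$
be points of $X$, one above each branch point. We write
$e_m(P)=p^{n_m(P)}$ for the order of the $m^{\rm th}$ lower
ramification group at $P$, and $d(P)$ for the exponent of the
different. We put
\begin{align*}
\lambda_1&=\dim_kH^1(G,\cT_X)-\Bigl(3g_Y-3+\sum_{j=1}^r
\Bigl\lceil\frac{d(P_j)}{e_0(P_j)}\Bigr\rceil\Bigr),\\
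\lambda_i&=\dim_kH^i(G,\cT_X)\qquad\text{for }i\ge2.
\end{align*}
Our main result is that, for all $i\ge1$,
\begin{multline}\label{main}
\sum_{j=1}^r\Bigl(\Bigl\lfloor\frac{2d(P_j)}{e_0(P_j)}\Bigr\rfloor
-\Bigl\lceil\frac{d(P_j)}{e_0(P_j)}\Bigr\rceil\Bigr)
\;\le\;\lambda_i\\
\le\;\frac{p-1}{p}\sum_{j=1}^r\sum_{m\ge0}
\frac{e_m(P_j)}{e_0(P_j)}\binom{n_m(P_j)+i-1}{i},
\end{multline}
and that each of the two bounds can be attained in all degrees
simultaneously.

Section~\ref{lower} proves the lower bound. It is an equality when the
decomposition groups are cyclic, and for $i=1$ this is the formula of
\cite[Corollary~2.3]{KK}. If $p>3$, equality in all degrees
characterizes the actions with cyclic decomposition groups, see
Corollary~\ref{lowercor}. The proof rests on an inequality for the
failure of Galois descent for lattices of rank prime to $p$, see
Proposition~\ref{index}.

Section~\ref{upper} proves the upper bound, by degenerating the local
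Galois modules to monomial modules over a truncated polynomial
algebra. In Section~\ref{elementary} we show that this bound is
attained for every choice of lower jumps congruent to $-1$ modulo the
ramification index, see Theorem~\ref{sharp}. There we also extend
\cite[Theorem~3.1]{KK} to an exact formula in every degree, see
Theorem~\ref{weak}.

Section~\ref{ring} shows that obstructions really occur. If $b(P)$
denotes the first lower jump at $P$, then
\[
\dim\cR\;\le\;\dim_kH^1(G,\cT_X)-\sum_{j=1}^r
\Bigl\lfloor\frac{(p-2)(b(P_j)+1)}{p}\Bigr\rfloor,
\]
see Theorem~\ref{excess}. For $p>3$ it follows that $\cR$ is not
reduced unless $G$ acts freely, see Corollary~\ref{reduced}. The
argument needs the value of a residue, which is computed in the
appendix.

We do not obtain a closed formula for $\lambda_i$ for every $p$-group,
and the upper bound in (\ref{main}) is not attained for every
ramification filtration. Groups whose order is not a power of $p$ are
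not considered.

\medskip
{\bf Notations.} The symbols introduced above keep their meaning
throughout. We write $\pi:X\to Y$ for the projection and $G(P)$ for the
decomposition group at $P$.

In local statements, $L/K$ is a Galois extension with valuation rings
$\cO_L=k[[t]]$ and $\cO_K=k[[s]]$ whose group $I$ has order $e=p^n>1$.
We write $v$ for the normalized valuation of $L$, $\fm$ for the maximal
ideal of $\cO_L$, and $\Tr$ for the operator $\sum_{g\in I}g$. The lower
ramification group $I_m$ has order $e_m=p^{n_m}$. The different is
$\fm^d$, where $d=v(ds/dt)=\sum_{m\ge0}(e_m-1)$. The integer $d$ is even:
for odd $p$ each summand is even, and for $p=2$ the series $ds/dt$ is a
square. We refer to \cite[Chapters~III and~IV]{Se} for ramification
theory.

Let $\Theta=\cO_L\frac{d}{dt}$. Evaluation at $s$ is an equivariant
isomorphism $\Theta\cong\fm^d$. If $g(t)=t+\gamma t^{b+1}+\cdots$ with
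$b\ge1$ and $\gamma\in k$, then
\begin{equation}\label{leading}
(g-1)\Bigl(t^j\frac d{dt}\Bigr)
=\bigl((j-b-1)\gamma\,t^{j+b}+\cdots\bigr)\frac d{dt}
\qquad(j\in\ZZ).
\end{equation}

Let $\Theta_j$ be the completed stalk of $\cT_X$ at $P_j$. The higher
derived functors of $\pi_*^G$ take values in skyscraper sheaves, so the
Leray spectral sequence gives maps
\begin{equation}\label{localglobal}
H^i(G,\cT_X)\longrightarrow\bigoplus_{j=1}^rH^i(G(P_j),\Theta_j)
\end{equation}
which are bijective for $i\ge2$ and surjective for $i=1$, see
\cite[Section~3]{BM}. For $i=1$ the kernel is $H^1(Y,\pi_*^G\cT_X)$. By
Riemann--Roch it has dimension
$3g_Y-3+\sum_j\lceil d(P_j)/e_0(P_j)\rceil$. Hence
\begin{equation}\label{sumlocal}
\lambda_i=\sum_{j=1}^r\dim_kH^i(G(P_j),\Theta_j)\qquad(i\ge1).
\end{equation}

\section{The Lower Bound}\label{lower}

In this section we show that the cohomology of an ideal is never
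smaller than the formula for cyclic groups predicts. For the cyclic
case itself, compare Sen \cite{Sen} and \cite[Proposition~4.1.1]{BM}.

\begin{theorem}\label{lowerthm}
For all $a\in\ZZ$ and $i\ge1$ we have
\[
\dim_kH^i(I,\fm^a)\;\ge\;\Bigl\lfloor\frac{a+d}{e}\Bigr\rfloor
-\Bigl\lceil\frac ae\Bigr\rceil ,
\]
with equality if $I$ is cyclic.
\end{theorem}

\begin{cor}\label{lowercor}
The lower bound in (\ref{main}) holds. If all $G(P_j)$ are cyclic, it
is an equality for every $i$. For $p>3$ the converse is true as well.
\end{cor}

\begin{proof}
Take $a=d$ and use (\ref{sumlocal}). The converse follows from
Proposition~\ref{unbounded} below.
\end{proof}

By a \emph{lattice} we mean a free $\cO_L$-module $S$ of finite rank
with a semilinear action of $I$. By Galois descent,
$L\otimes S=L\otimes_KV$ with $V=(L\otimes S)^I$. Put
\[
c(S)=\Tr(\fm^{-d}S)\subset V .
\]
As $\fm^{-d}$ is the dual of $\cO_L$ under the trace form, $c(S)$ is the
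smallest $\cO_K$-submodule $W$ of $V$ with $S\subset\cO_LW$. We define
\[
\iota(S)=\dim_k\bigl(\cO_L\,c(S)/S\bigr).
\]
Dually, $S^I$ is the largest $W$ with $\cO_LW\subset S$. Hence
$\dim_k(S/\cO_LS^I)=\iota(S^*)$, where $S^*$ is the $\cO_L$-dual of
$S$. Indices of this kind go back to Fr\"ohlich's module resolvents
\cite{Fr}; see also \cite{WY}.

\begin{proof}[Proof (of Theorem~\ref{lowerthm})]
Let $U$ be the $i^{\rm th}$ tensor power of $k[I]/k[I]^I$. Its
dimension is $\rho=(e-1)^i$. Let $T=U\otimes_k\fm^a$. Dimension
shifting gives $H^i(I,\fm^a)\cong T^I/\Tr(T)$. The three successive
quotients in the chain
\[
\fm^dT\;\subset\;\cO_L\Tr(T)\;\subset\;\cO_LT^I\;\subset\;T
\]
therefore yield the exact formula
\begin{equation}\label{exact}
e\dim_kH^i(I,\fm^a)=\rho d-\iota(T^*)-\iota(\fm^dT).
\end{equation}
We write its right-hand side as $d-\alpha-\beta$, where
\[
\alpha=\iota(T^*)-(\rho-1)\frac d2,\qquad
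\beta=\iota(\fm^dT)-(\rho-1)\frac d2 .
\]
As $\rho$ is prime to $p$, Proposition~\ref{index} below gives
$\alpha\le e-1$ and $\beta\le e-1$.

We now compute $\alpha$ and $\beta$ modulo $e$. Let
$S=U'\otimes_k\fm^{a'}$ for a $k[I]$-module $U'$ of dimension $\rho$.
The $p$-group $I$ acts trivially on $\det U'$, so the top exterior
power of $S$ may be identified with $\fm^{\rho a'}$. That of
$\cO_Lc(S)$ is then generated by an element of $K$. Hence
$\iota(S)\equiv\rho a'\pmod e$. Since $d$ is even and
$\rho\equiv(-1)^i\pmod e$, we obtain
\[
(\alpha,\beta)\equiv
\begin{cases}
(-a,\;a+d)&\text{if $i$ is even},\\
(a+d,\;-a)&\text{if $i$ is odd}
\end{cases}
\pmod e .
\]
In both cases $\alpha+\beta$ is at most the sum of the least
non-negative residues of $-a$ and $a+d$. This sum is
$d+e\lceil a/e\rceil-e\lfloor(a+d)/e\rfloor$, and the inequality
follows.

The right-hand side in the theorem is the dimension of
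$(\fm^a)^I/\Tr(\fm^a)$. If $I$ is cyclic, this is the cohomology in
every positive even degree. The odd degrees have the same dimension by
Herbrand's lemma, because $\fm^a$ contains a free $\cO_K[I]$-module of
finite codimension.
\end{proof}

\begin{prop}\label{index}
If $S$ is a lattice whose rank $\rho$ is prime to $p$, then
\[
\iota(S)\;\le\;(\rho-1)\frac d2+e-1 .
\]
\end{prop}

\begin{proof}
For $e=p$ this is Lemma~\ref{orderp} below. Otherwise choose a
non-trivial proper normal subgroup $H$ of $I$ and put $E=L^H$. Then
$S'=c_{L/E}(S)$ is a lattice of rank $\rho$ for $E/K$, and
$c_{E/K}(S')=c_{L/K}(S)$ by the minimality property of $c$. We
therefore have
\begin{align*}
\iota_{L/K}(S)&=\iota_{L/E}(S)+|H|\,\iota_{E/K}(S'),\\
d_{L/K}&=d_{L/E}+|H|\,d_{E/K},\\
e-1&=(|H|-1)+|H|\,([E:K]-1).
\end{align*}
The claim follows by induction on $e$.
\end{proof}

The proof of the next lemma is modelled on the canonical filtration of
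a Frobenius pull-back \cite{JRXY}, with $\sigma-1$ in the role of the
connection.

\begin{lemma}\label{orderp}
Proposition~\ref{index} holds if $I=\langle\sigma\rangle$ has order $p$.
\end{lemma}

\begin{proof}
Write $\sigma(t)=t+\gamma t^{b+1}+\cdots$ with $\gamma\ne0$, so that
$d=(p-1)(b+1)$. Let $W=c(S)$ and $\bar W=W/sW$. Reduction modulo $s$
maps $S$ to $k[t]/(t^p)\otimes_k\bar W$. For $0\le a<p$ let
$\bar W_a\subset\bar W$ be the space of coefficients of $t^a$ in the
images of the elements of $S$. These spaces increase with $a$ because
$tS\subset S$, and $\bar W_{p-1}=\bar W$ because $W$ is minimal. Choose
a basis $w_1,\ldots,w_\rho$ of $W$ and integers $0\le a_\ell<p$ such
that $\bar W_a$ is spanned by the $\bar w_\ell$ with $a_\ell\le a$. Then
\[
S\;\subset\;\tilde S:=\bigoplus_{\ell=1}^\rho\fm^{a_\ell}w_\ell
\qquad\text{and}\qquad
\iota(S)=\sum_{\ell=1}^\rho a_\ell+\dim_k(\tilde S/S).
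\]

Let $\nabla$ be the endomorphism of $F=\tilde S/\fm\tilde S$ that
multiplies the class of $t^{a_\ell}w_\ell$ by $a_\ell$. Its eigenspaces
are the spaces $\bar W_a/\bar W_{a-1}$, and the image of $S$ in $F$
projects onto each of them. Hence this image generates $F$ as a
$k[\nabla]$-module. Adjoining one generator at a time, we find elements
$y_\mu\in S$ and integers $\kappa_\mu\ge1$ such that the vectors
\begin{equation}\label{basis}
\nabla^j\bar y_\mu\qquad(0\le j<\kappa_\mu)
\end{equation}
form a basis of $F$. We have $\sum_\mu\kappa_\mu=\rho$, and
$\kappa_\mu\le p$ because $\nabla^p=\nabla$.

The element $(\sigma-1)^jy_\mu$ of $S$ lies in $t^{jb}\tilde S$. After
division by $t^{jb}$ its class in $F$ is
\[
\gamma^j\,\nabla(\nabla+b)\cdots(\nabla+(j-1)b)\,\bar y_\mu .
\]
For $0\le j<\kappa_\mu$ these classes again form a basis of $F$. Thus
\[
\dim_k(\tilde S/S)\;\le\;b\sum_\mu\binom{\kappa_\mu}{2}.
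\]

Next, write the vectors (\ref{basis}) in the basis $t^{a_\ell}w_\ell$,
and expand the resulting non-zero determinant by Laplace's rule along
the blocks of rows indexed by $\mu$. We obtain a partition of
$\{1,\ldots,\rho\}$ into sets $J_\mu$ of size $\kappa_\mu$ for which all
the corresponding minors are non-zero. The minor belonging to $\mu$ is
a multiple of the Vandermonde determinant of the $a_\ell$ with
$\ell\in J_\mu$. So these $a_\ell$ are distinct, and
\[
\sum_{\ell=1}^\rho a_\ell\;\le\;
\sum_\mu\Bigl(\kappa_\mu(p-1)-\binom{\kappa_\mu}{2}\Bigr).
\]
Adding the two estimates gives
\[
\iota(S)\;\le\;\rho(p-1)+(b-1)\sum_\mu\binom{\kappa_\mu}2
\;=\;\rho\,\frac d2-\frac{b-1}2\sum_\mu\kappa_\mu(p-\kappa_\mu).
\]
As $p\nmid\rho$, some $\kappa_\mu$ is smaller than $p$, so the last sum
is at least $p-1$. Finally $(b-1)(p-1)/2=d/2-(p-1)$, and the lemma
follows.
\end{proof}

\begin{prop}\label{unbounded}
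If $p>3$ and $I$ is not cyclic, then $\dim_kH^i(I,\Theta)$ is unbounded
as $i\to\infty$.
\end{prop}

\begin{proof}
Embed $\Theta$ in a free $\cO_K[I]$-module $\Lambda$ such that
$N=\Lambda/\Theta$ has finite dimension. Suppose the dimensions are
bounded. Then the minimal injective resolution of $N$ has bounded
ranks. Hence $N$ has complexity at most $1$ over a subgroup
$H=\langle\sigma,\tau\rangle\cong(\ZZ/p)^2$ of $I$. By Carlson
\cite{Ca}, the complexity of a $k[H]$-module is the dimension of the
variety of pairs $(\alpha,\beta)$ for which the module is not free over
$k[x]/(x^p)$, where $x=\alpha(\sigma-1)+\beta(\tau-1)$. So for general
$x$ the module $N$, and with it $\Theta$, is free over $k[x]/(x^p)$. If
$b$ is the first jump of $H$, this gives
\[
\ker(x|_\Theta)=x^{p-1}\Theta\subset t^{(p-1)b}\Theta .
\]

On the other hand, the kernel of $x$ on $L\frac d{dt}$ has dimension at
least $p$ over $L^H$. The orders of its non-zero elements therefore
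fill at least $p$ classes modulo $p^2$. For general $x$ all these
orders are congruent to $b+1$ modulo $p$, by (\ref{leading}). Hence the
order $b+1$ itself occurs. Thus $b+1\ge(p-1)b$, which is impossible for
$p>3$.
\end{proof}

\section{The Upper Bound}\label{upper}

In this section we prove the following theorem. By (\ref{sumlocal}) it
implies the upper bound in (\ref{main}).

\begin{theorem}\label{upperthm}
For all $a\in\ZZ$ and $i\ge1$ we have
\[
\dim_kH^i(I,\fm^a)\;\le\;\frac{p-1}{p}\sum_{m\ge0}\frac{e_m}{e}
\binom{n_m+i-1}{i}.
\]
\end{theorem}

We first introduce coordinates on $I$. Let $b_1<\cdots<b_N$ be the lower
jumps. Put $I^{(\nu)}=I_{b_\nu}$ and $I^{(N+1)}=1$, and let
\[
q_\nu=[I^{(\nu)}:I^{(\nu+1)}],\qquad Q_\nu=[I:I^{(\nu)}].
\]
For $g\in I^{(\nu)}$ write $g(t)=t+\theta_\nu(g)t^{b_\nu+1}+\cdots$. Then
$\theta_\nu$ embeds $I^{(\nu)}/I^{(\nu+1)}$ in the additive group of
$k$. Choose a set $\Sigma_\nu$ of representatives for $I/I^{(\nu)}$, and
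define $y_\nu:I\to k$ by $y_\nu(hg)=\theta_\nu(g)$ for $h\in\Sigma_\nu$
and $g\in I^{(\nu)}$. The functions $y_1,\ldots,y_\nu$ identify the set
$I/I^{(\nu+1)}$ with a product of subsets of $k$ of sizes
$q_1,\ldots,q_\nu$. Hence the monomials
\[
y^{(l)}=\prod_\nu y_\nu^{a_\nu},\qquad\text{where }\
l=\sum_\nu a_\nu Q_\nu\ \text{ and }\ 0\le a_\nu<q_\nu,
\]
form a basis of $\cF=\Map(I,k)$, indexed by $0\le l<e$. We let $I$ act
on functions by right translation, and we let $V_l$ be the span of
$y^{(0)},\ldots,y^{(l-1)}$. We also put
\[
W_l=\sum_{m\ge0}\Bigl\lfloor\frac{l}{[I:I_m]}\Bigr\rfloor
\qquad(0\le l<e).
\]

The spaces $V_l$ will be compared with the following modules over the
algebra $A=k[x_0,\ldots,x_{n-1}]/(x_0^p,\ldots,x_{n-1}^p)$. Write $l_j$
for the coefficient of $p^j$ in the $p$-adic expansion of $l$. Let
$M_e$ have basis $v_0,\ldots,v_{e-1}$, with $x_jv_l=l_jv_{l-p^j}$. It is
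free of rank one over $A$. Let $M_l$ be the submodule spanned by
$v_0,\ldots,v_{l-1}$.

Equivalently, $M_e$ is the space of polynomials in indeterminates
$y_\nu$ of degree less than $q_\nu$ in each $y_\nu$, with
$v_l=y^{(l)}$, and $A$ is the algebra generated by the divided
derivatives $\partial_\nu^{[a]}$ for $a<q_\nu$. By Lucas's congruence,
the $x_j$ are the operators $\partial_\nu^{[a]}$ with $a$ a power of $p$.

\begin{proof}[Proof (of Theorem~\ref{upperthm})]
Let $B\subset\tilde B$ be as in Proposition~\ref{filtration} below. The
Tate cohomology of $\tilde B$ and of $\cF$ vanishes. Hence
\[
e\dim_kH^i(I,\fm^a)=\dim_k\hat H^{i-1}(I,\tilde B/B)
\le\sum_{l=1}^{e-1}(W_l-W_{l-1})\dim_kH^i(I,V_l).
\]
By Lemma~\ref{degeneration} below it remains to prove that
\begin{equation}\label{count}
\sum_{l=1}^{e-1}(W_l-W_{l-1})\dim_k\Ext^i_A(k,M_l)
=\frac{p-1}p\sum_{m\ge0}e_m\binom{n_m+i-1}{i}.
\end{equation}
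Now $W_l-W_{l-1}$ is the number of $m\ge0$ for which $p^{n-n_m}$ divides
$l$. Fix $m$ and let $l$ run through the $e_m$ multiples of $p^{n-n_m}$
in $\{1,\ldots,e\}$; including $l=e$ is harmless as $M_e$ is free. The
lowest $n-n_m$ digits of $l-1$ equal $p-1$, and the other $n_m$ digits
run through all possible tuples. By Lemma~\ref{ext} below, the
contribution of $m$ to the left-hand side of (\ref{count}) is the
coefficient of $z^i$ in
\[
\frac{p-1}p\,e_m\sum_{j=1}^{n_m}\frac{z}{(1-z)^j}
=\frac{p-1}p\,e_m\bigl((1-z)^{-n_m}-1\bigr).
\]
This proves (\ref{count}).
\end{proof}

The quotient $\tilde B/B$ in the next proposition is a variant of
Chase's torsion module \cite{Ch}. The basis used in the proof is of the
kind familiar from $p$-adic interpolation \cite{Am}.

\begin{prop}\label{filtration}
Each $V_l$ is a $k[I]$-submodule of $\cF$. The module
$\tilde B=\Map(I,\cO_L)$ has a submodule $B\cong(\fm^a)^{\oplus e}$ such
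that $\tilde B/B$ admits a filtration whose quotients are the modules
$\cF/V_l$ for $0<l<e$, each occurring $W_l-W_{l-1}$ times.
\end{prop}

\begin{proof}
Let $B$ be the image of the injective map
\[
\fm^a\otimes_{\cO_K}\cO_L\longrightarrow\tilde B,\qquad
x\otimes x'\longmapsto\bigl(g\mapsto t^{-a}g(x)x'\bigr).
\]
This map is equivariant for the action of $I$ on the first factor, so
$B\cong(\fm^a)^{\oplus e}$. The elements of $B$ are the functions
$g\mapsto(g(t)/t)^a\,\Phi(g(t))$, where $\Phi\in\cO_L[Z]$ has degree
less than $e$.

Consider the monic polynomial
$\Phi_\nu(Z)=\prod_{h\in\Sigma_\nu}(Z-h(t))$ of degree $Q_\nu$. The
$p$-group $I$ preserves leading terms, so $g(t)-h(t)$ has the same
leading term as $h^{-1}g(t)-t$. The factor of $\Phi_\nu(g(t))$ with
$h^{-1}g\in I^{(\nu)}$ is $y_\nu(g)t^{b_\nu+1}+\cdots$. In the other
factors $h^{-1}g$ runs through the non-trivial cosets of $I^{(\nu)}$,
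and the leading term depends only on the coset. Hence there is a
constant $c_\nu\in k^\times$ such that, for all $g\in I$,
\begin{equation}\label{phi}
\Phi_\nu(g(t))\equiv c_\nu\,y_\nu(g)\,t^{w_\nu}\pmod{\fm^{w_\nu+1}},
\qquad w_\nu=\sum_{m=0}^{b_\nu}[I_m:I^{(\nu)}].
\end{equation}

For $l=\sum a_\nu Q_\nu$ the product $\prod\Phi_\nu^{a_\nu}$ is monic of
degree $l$. These products therefore form a basis of the polynomials of
degree less than $e$. Moreover
\[
\sum_\nu a_\nu w_\nu=\sum_{m\ge0}\ \sum_{\nu:\,b_\nu\ge m}
\frac{a_\nu Q_\nu}{[I:I_m]}=W_l .
\]
By (\ref{phi}), $B$ thus has an $\cO_L$-basis $t^{W_l}f_l$, where
$f_l\in\tilde B$ reduces to $y^{(l)}$ modulo $\fm$. The $f_l$ form a
basis of $\tilde B$. So for $W_{l-1}\le j<W_l$ the image of
$B\cap t^j\tilde B$ in $t^j\tilde B/t^{j+1}\tilde B\cong\cF$ is $V_l$,
and for $j\ge W_{e-1}$ we have $t^j\tilde B\subset B$. As the $W_l$
increase strictly, each $V_l$ is a submodule. The modules
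$B+t^j\tilde B$ give the required filtration.
\end{proof}

The following lemma is an instance of May's method of passing to an
associated graded Hopf algebra \cite{May}.

\begin{lemma}\label{degeneration}
We have $\dim_kH^i(I,V_l)\le\dim_k\Ext_A^i(k,M_l)$.
\end{lemma}

\begin{proof}
The group $I^{(\nu)}/I^{(\nu+1)}$ is central in $I/I^{(\nu+1)}$. Hence
\begin{equation}\label{carry}
y_\nu(gh)=y_\nu(g)+y_\nu(h)+\phi_\nu(g,h),
\end{equation}
where $\phi_\nu$ is a polynomial in the $y_\mu(g)$ and $y_\mu(h)$ with
$\mu<\nu$. Give $y_1,y_2,\ldots$ successively positive weights so large
that $\phi_\nu$ has smaller weighted degree than $y_\nu$.

The standard cochain complex of $\cF$ has the terms
$\Map(I^{i+1},k)=\cF^{\otimes(i+1)}$, which we filter by weighted
degree. The differential is an alternating sum of pull-backs along
multiplication maps and a projection. The function $y_\nu^{q_\nu}$ is a
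linear combination of lower powers of $y_\nu$. Together with
(\ref{carry}) this shows that the differential respects the filtration.
It also shows that the associated graded complex is the cobar complex
of the Hopf algebra
$k[y_1,\ldots,y_N]/(y_1^{q_1},\ldots,y_N^{q_N})$, with primitive
generators and with coefficients in itself. The dual algebra is $A$.

The subcomplex with terms $V_l\otimes\cF^{\otimes i}$ is spanned by
monomials, so its associated graded complex computes $\Ext_A^*(k,M_l)$.
Passing to the associated graded complex cannot decrease the dimension
of the cohomology.
\end{proof}

\begin{lemma}\label{ext}
For $1\le l\le e$ we have
\[
\sum_{i\ge1}\dim_k\Ext_A^i(k,M_l)\,z^i=
\sum_{\substack{0\le j<n\\(l-1)_j\ne p-1}}\frac{z}{(1-z)^{n-j}} .
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Write
$A=A_0\otimes A'$ with $A_0=k[x_0]/(x_0^p)$, and $l-1=a+pl'$ with
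$0\le a<p$. Consider the spectral sequence
\[
\Ext_{A'}^u\bigl(k,\Ext_{A_0}^w(k,M_l)\bigr)\Rightarrow
\Ext_A^{u+w}(k,M_l).
\]
Over $A_0$, the module $M_l$ is the sum of $l'$ free modules and one
Jordan block of size $a+1$. The space $\Ext^0_{A_0}(k,M_l)$ has basis
$v_0,v_p,\ldots,v_{pl'}$, and it is the analogue of $M_{l'+1}$ for the
algebra $A'$. By induction the row $w=0$ supplies the terms with
$j\ge1$. If $a=p-1$, the other rows vanish and we are done.

If $a<p-1$, then $\Ext^w_{A_0}(k,M_l)$ is one-dimensional for each
$w\ge1$. The rows $w\ge1$ together have Poincar\'e series $z/(1-z)^n$,
so it suffices to show that all differentials vanish. Give $v_m$ the
degree $m_0$, give $x_0$ the degree $-1$, and put $A'$ in degree $0$.
The periodic resolution of $k$ over $A_0$ shows that the row $w=2c$ is
concentrated in degree $pc$, and the row $w=2c+1$ in degree $pc+a+1$.
These degrees are pairwise distinct, and the differentials preserve the
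degree.
\end{proof}

\section{Two Elementary Abelian Cases}\label{elementary}

In this section we treat two kinds of action for which the modules
$M_l$ give the cohomology exactly. The cover $\pi$ is called weakly
ramified if $e_2(P)=1$ for all $P$.

\begin{theorem}\label{weak}
Suppose that $\pi$ is weakly ramified, and let
$\nu_j=\log_p|G(P_j)|$. For every $i\ge2$ we have
\[
\dim_kH^i(G,\cT_X)=\sum_{j=1}^r
\begin{cases}
\binom{\nu_j+i-1}{i}&\text{if }p>3,\\[3pt]
\binom{\nu_j+i-2}{i}&\text{if }p=3,\\[3pt]
\binom{\nu_j+i-1}{i}-\binom{\nu_j+i-3}{i-1}&\text{if }p=2.
\end{cases}
\]
\end{theorem}

\begin{proof}
Let $I=G(P_j)$. By \cite[Proposition~5.2]{KK} we may choose $t$ so that
$I$ acts on $y=t^{-1}$ by translations $y\mapsto y+\theta(g)$ with
$\theta(g)\in k$. On the space $M_e$ of polynomials in $y$ of degree
less than $e$, the element $g$ acts as
$\sum_{a<e}\theta(g)^a\partial^{[a]}$. This defines a homomorphism of
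augmented algebras $k[I]\to A$, which is bijective by Vandermonde's
determinant. Comparing valuations, we find
\[
\fm^{1-l}=M_l\oplus\bigl(s\cO_K\otimes_kM_e\bigr)\qquad(1\le l\le e),
\]
and the second summand is free over $k[I]$. As $d=2e-2$, it follows
that $H^i(I,\Theta)\cong\Ext^i_A(k,M_l)$ for $i\ge1$, where $l=3$ if
$e>2$ and $l=1$ if $e=2$.

We now apply Lemma~\ref{ext}. The sum of all $n$ possible terms there
is $(1-z)^{-n}-1$. No term is missing if $p>3$ or $e=2$. The term
$z/(1-z)^n$ is missing if $p=3$, and the term $z/(1-z)^{n-1}$ is missing
if $p=2<e$. The formulas follow from (\ref{sumlocal}).
\end{proof}

\begin{rem}
For $i=1$ the same computation gives \cite[Theorem~3.1]{KK}.
\end{rem}

\begin{theorem}\label{sharp}
Let $q_1,\ldots,q_N>1$ be powers of $p$ with product $e$, and let
$b_1<\cdots<b_N$ be positive integers congruent to $-1$ modulo $e$.
There is an elementary abelian extension $L/K$ with lower jumps $b_\nu$
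and $[I_{b_\nu}:I_{b_\nu+1}]=q_\nu$ such that, for all $i\ge1$,
\[
\dim_kH^i(I,\Theta)=\frac{p-1}{p}\sum_{m\ge0}\frac{e_m}{e}
\binom{n_m+i-1}{i}.
\]
\end{theorem}

\begin{proof}
Let $I$ be the additive subgroup
$\bigoplus_\nu\FF_{q_\nu}s^{(b_\nu+1)/e}$ of $s\cO_K$. Define $L=K(t)$ by
the Eisenstein equation $\prod_{g\in I}(t-g)=s$. Then $L/K$ is Galois
with group $I$, acting by $t\mapsto t+g$, and it has the stated
ramification groups. The derivation $d/dt$ is invariant, so
$\Theta\cong\cO_L$.

Take for $\Sigma_\nu$ the sum of the first $\nu-1$ summands of $I$. The
polynomial $\Psi_\nu(Z)=\prod_{h\in\Sigma_\nu}(Z-h)\in\cO_K[Z]$ is
additive, and $\Psi_\nu(g)=\Phi_\nu(g(t))$. By (\ref{phi}) there is an
element $\varpi_\nu\in K$ with $v(\varpi_\nu)=w_\nu$ such that the
homomorphism $\eta_\nu(g)=\Psi_\nu(g)/\varpi_\nu$ takes values in
$\cO_K$ and reduces to $y_\nu$. Put $Y_\nu=\Psi_\nu(t)/\varpi_\nu$. Then
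\[
g(Y_\nu)=Y_\nu+\eta_\nu(g)\qquad\text{and}\qquad
\cO_L=\bigoplus_{l=0}^{e-1}s^{W_l/e}\,\cO_K\,Y^{(l)} .
\]

Let $\cO_K\otimes_kA$ act on $\cO_L$ by divided derivatives in the
$Y_\nu$. The group $I$ then acts through the homomorphism of augmented
$\cO_K$-algebras
\[
\cO_K[I]\longrightarrow\cO_K\otimes_kA,\qquad
g\longmapsto\prod_\nu\sum_{a<q_\nu}\eta_\nu(g)^a\,\partial_\nu^{[a]} .
\]
It is bijective modulo $s$, because the $y^{(l)}$ form a basis of
$\cF$. Hence it is bijective, and
\[
H^i(I,\cO_L)\cong\Ext^i_{\cO_K\otimes A}(\cO_K,\cO_L)
\cong\Ext^i_A(k,\cO_L).
\]
Sorting by powers of $s$, we see that the $A$-module $\cO_L$ is the
direct sum of a free module and of $(W_l-W_{l-1})/e$ copies of $M_l$ for
each $0<l<e$. The theorem now follows from (\ref{count}).
\end{proof}

\begin{rem}
By \cite{Ha}, every extension $L/K$ as above occurs at the only ramified
point of an $I$-cover of the projective line. That curve has genus
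$d/2-e+1$, which is at least $2$ once $b_N$ is large. So the upper bound
in (\ref{main}) is attained for groups of every order $p^n$.
\end{rem}

\section{The Deformation Ring}\label{ring}

In this section we compare the dimension of the tangent space of $D$
with the Krull dimension of $\cR$. Recall that $b(P)$ is the first lower
jump at $P$.

\begin{theorem}\label{excess}
We have
\[
\dim_kH^1(G,\cT_X)-\dim\cR\;\ge\;\sum_{j=1}^r
\Bigl\lfloor\frac{(p-2)(b(P_j)+1)}{p}\Bigr\rfloor .
\]
\end{theorem}

\begin{rem}
Suppose that all $G(P_j)$ have order $p$. By Corollary~\ref{lowercor},
the theorem then reads $\dim\cR\le3g_Y-3+\sum_j(b(P_j)+1)$. The
right-hand side is the number of moduli of a lift to characteristic
zero, and such a lift exists by \cite{OSS} and \cite{BM}. So equality
holds in this case, in which $\dim\cR$ was determined in \cite{BM}. For
ordinary curves the ring $\cR$ is described in \cite{CK}.
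\end{rem}

\begin{proof}[Proof (of Theorem~\ref{excess})]
For $p=2$ there is nothing to prove, so let $p$ be odd. Put
$m_j=b(P_j)+1$, and choose $\sigma_j\in G(P_j)$ whose fixed point $P_j$
has multiplicity $m_j$. The universal deformation is algebraizable,
since the canonical sheaf is ample. We pull it back to
\[
\cR'=\cR[[\,z_{j,i}:1\le j\le r,\ 0\le i\le m_j\,]].
\]
If $t_0$ is a formal coordinate at $P_j$ over $\cR$, we use the
coordinate $t=t_0+\sum_iz_{j,i}t_0^i$ over $\cR'$. By Weierstrass
preparation and division we can write
\begin{equation}\label{weierstrass}
\sigma_j(t)-t\equiv U_jF_j\pmod{F_j^2}\qquad\text{in }\cR'[[t]].
\end{equation}
Here $F_j$ is a distinguished polynomial of degree $m_j$, and $U_j$ is a
polynomial of smaller degree that is invertible modulo $F_j$. The
coefficients of the pairs $(F_j,U_j)$ define a morphism
\[
\varphi:\Spec\cR'\longrightarrow\prod_{j=1}^r\mathbb A_k^{2m_j}.
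\]
We show that $\varphi$ has a small image and a differential of large
rank.

The scheme $\Spec\cR'[t]/(F_j^2)$ is a connected component of twice the
fixed divisor of $\sigma_j$, and $\sigma_j$ acts on it by
$t\mapsto t+U_jF_j$. In a geometric fibre, a root of $F_j$ of
multiplicity $\mu$ is therefore a fixed point of $\sigma_j$ of
multiplicity $\mu$, and (\ref{weierstrass}) describes $\sigma_j$ there
modulo the $2\mu^{\rm th}$ power of the maximal ideal. By
Lemma~\ref{residue}, the residue of $dt/(U_jF_j)$ at this root lies in
$\FF_p$.

Now consider all coprime pairs $(F,U)$, with $F$ monic of degree $m$ and
$\deg U<m$, that satisfy this condition at every root of $F$. Suppose
$F$ has $c$ distinct roots. The pair is determined by these $c$ roots,
their multiplicities, and the $m$ coefficients of the polar parts of
$dt/(UF)$ at the roots. Of these coefficients, $c$ are residues and lie
in a finite set. So such pairs form a constructible set of dimension at
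most $m$. Hence the image of $\varphi$ lies in a closed subset of
dimension at most $\sum_jm_j$.

We turn to the differential at the closed point. A tangent vector
$\cR'\to k[\epsilon]$ deforms the action of $g\in G(P_j)$ on $k[[t]]$ to
$(1+\epsilon\,\xi_j(g))\circ g$, where $\xi_j$ is a $1$-cocycle with
values in $\Theta_j$. It changes $\sigma_j(t)-t$ by $\epsilon$ times a
fixed unit times $\xi_j(\sigma_j)(t)$. By (\ref{weierstrass}), the
variation of $(F_j,U_j)$ thus determines $\xi_j(\sigma_j)$ modulo
$t^{2m_j}\Theta_j$, by a linear map.

The classes of the $\xi_j$ can be prescribed independently, because
(\ref{localglobal}) is surjective. The variables $z_{j,i}$ allow us to
add the coboundaries of the $t^i\frac d{dt}$ with $0\le i\le m_j$. The
coboundaries of elements of $t^{m_j+1}\Theta_j$ vanish modulo
$t^{2m_j}$. So, modulo these powers of $t$, every $r$-tuple of cocycles
occurs.

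By (\ref{leading}), the cocycle $g\mapsto(g-1)(t^i\frac d{dt})$ takes
values in $\Theta_j$ for $1-m_j\le i\le m_j$. Its value at $\sigma_j$
has order exactly $i+m_j-1$ unless $p$ divides $m_j-i$. These orders are
distinct and smaller than $2m_j$. Hence the differential of $\varphi$
has rank at least $\sum_j(2m_j-\lceil2m_j/p\rceil)$.

The fibre of $\varphi$ through the closed point has embedding dimension
$\edim\cR'$ minus this rank. Adding the dimension of the image, we get
\[
\dim\cR'\le\edim\cR'-\sum_{j=1}^r
\Bigl(m_j-\Bigl\lceil\frac{2m_j}p\Bigr\rceil\Bigr).
\]
The difference $\edim-\dim$ is the same for $\cR'$ and for $\cR$, and
$m_j-\lceil2m_j/p\rceil=\lfloor(p-2)m_j/p\rfloor$. This proves the
theorem.
\end{proof}

\begin{cor}\label{reduced}
For $p>3$ the following are equivalent:
\begin{enumerate}
\item[(a)] $G$ acts freely on $X$;
\item[(b)] $H^2(G,\cT_X)=0$;
\item[(c)] $\cR$ is a power series ring over $k$;
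\item[(d)] $\cR$ is reduced.
\end{enumerate}
\end{cor}

\begin{proof}
By (\ref{localglobal}), (a) implies (b). The implications from (b) to
(c) and from (c) to (d) are clear.

Assume (d). Curves of genus $g_X$ with a faithful $G$-action form a
Deligne--Mumford stack of finite type over $k$, see \cite{BR}. So $\cR$
is the completed local ring of an \'etale chart $M$ at a closed point
$x$. The scheme $M$ is reduced near $x$, and therefore every
neighbourhood of $x$ contains a smooth closed point. At such a point the
action is free by Theorem~\ref{excess}, since for $p>3$ every summand
there is positive. The fixed scheme of each $g\ne1$ is a relative
Cartier divisor, so its degree is locally constant on $M$. Hence (a)
holds.
\end{proof}

\section{Appendix}

In this appendix we compute the residue used in Section~\ref{ring}. It
is, up to sign, the fixed point index studied by Nordqvist and
Rivera-Letelier \cite{NR}. We include a direct proof. Its inductive step
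uses the congruence that underlies the field of norms \cite{Wi}.

\begin{lemma}\label{residue}
Let $\kappa$ be an algebraically closed field of odd characteristic $p$.
Let $\sigma\ne1$ be a $\kappa$-automorphism of $\kappa[[t]]$ whose order
is a power of $p$, and write $f=\sigma(t)-t=\gamma t^{b+1}+\cdots$ with
$\gamma\ne0$. Then the residue of $dt/f$ depends only on $f$ modulo
$t^{2b+2}$, and
\[
\Res\frac{dt}{f}=-\frac{b+1}{2}.
\]
\end{lemma}

\begin{proof}
We have $b\ge1$. Expanding $1/f$ shows that the residue is a rational
function over $\FF_p$ of the coefficients of $t^{b+1},\ldots,t^{2b+1}$
in $f$.

Suppose first that $\sigma$ has order $p$. By Artin--Schreier theory
(see \cite[Lemma~5.1]{KK}), $b$ is prime to $p$ and there is a Laurent
series $y=ct^{-b}+\cdots$ with $\sigma(y)=y+1$. Taylor expansion of
$y(t+f)-y(t)=1$ gives $-bc\gamma=1$ and
\[
\frac1f\equiv y'+\frac12fy''\pmod{\kappa[[t]]}.
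\]
So the residue is $\frac12b(b+1)c\gamma=-\frac12(b+1)$.

Now let $\sigma$ have larger order, and let $\tau$ be a power of
$\sigma$ of order $p$, with jump $b'$. We have $b'\ge pb$ because
$\sigma^p-1=(\sigma-1)^p$, and hence $b'>pb$ because $p\nmid b'$. Let $z$
be the norm of $t$ under $\langle\tau\rangle$, and let
\[
t^p+c_{p-1}t^{p-1}+\cdots+c_1t=z
\]
be the minimal equation of $t$ over $\kappa((z))$. The non-zero terms
$ic_it^{i-1}$ of its derivative have distinct valuations, and their sum
generates the different. Each $c_it^i$ therefore has valuation at least
$(p-1)(b'+1)+1$, which exceeds $p(2b+1)$.

Writing $\sigma(z)=\psi(z)$, we conclude that
$\sigma(t)^p\equiv\psi(t^p)$ modulo $t^{p(2b+1)+1}$.So up to degree $2b+1$ the coefficients of $\psi$ are the $p^{\rm th}$
powers of those of $\sigma(t)$. The restriction of $\sigma$ to
$\kappa[[z]]$ has smaller order. By induction, the $p^{\rm th}$ power of
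our residue equals $-(b+1)/2\in\FF_p$, and the lemma follows.
\end{proof}

\end{document}
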